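\documentclass[11pt]{article}

\usepackage{amssymb,amsthm,amsmath,times}

\newtheorem{thm}{Theorem}[section]
\newtheorem*{thm*}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{dfn}[thm]{Definition}

\newcommand{\F}{\mathcal{F}}
\newcommand{\calH}{\mathcal{H}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\sfE}{\mathsf{E}}
\newcommand{\sfP}{\mathsf{P}}
\newcommand{\dens}{\mathrm{d}}
\newcommand{\eps}{\varepsilon}
\newcommand{\fin}{\nolinebreak\hspace{\stretch{1}}$\lhd$}

\begin{document}

\title{\textbf{Deducing the Density Hales-Jewett Theorem from a maximality principle}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\parskip 7pt
\parindent 0pt

\begin{abstract}
We give a short and self-contained proof of the following theorem of
Furstenberg and Katznelson.
\begin{thm*}
For each $k$, the greatest density of a subset of $[k]^N$ that contains
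no combinatorial line tends to $0$ as $N\to\infty$.
\end{thm*}
Like the proofs of Polymath and of Dodos, Kanellopoulos and Tyros, ours
is an induction on $k$ that makes use of insensitive sets. Those proofs
tile insensitive sets by subspaces in order to iterate a density
increment. We instead choose an insensitive set that maximizes a
correlation, and reach a contradiction by deleting one piece of it.
Apart from the inductive hypothesis, the only tool is averaging over
finite sets.
\end{abstract}

\tableofcontents

\section{Introduction}

Write $[k]:=\{1,\ldots,k\}$. A \textbf{combinatorial line} in $[k]^N$ is
obtained by choosing a nonempty set $I\subseteq[N]$ of \textbf{wildcard}
coordinates and fixing a letter in every other coordinate. Its points
are $\ell(1),\ldots,\ell(k)$, where $\ell(i)$ has the letter $i$
throughout $I$. The purpose of this note is to give a simpler proof of
the following result.

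\begin{thm}[Density Hales-Jewett Theorem]\label{thm:DHJ}
Let $k\geq 1$ and $\delta>0$. If $N$ is sufficiently large in terms of
$k$ and $\delta$, then every subset of $[k]^N$ with at least
$\delta k^N$ elements contains a combinatorial line.
\end{thm}

This strengthens the colouring theorem of Hales and
Jewett~\cite{HalJew63}, and has Szemer\'edi's Theorem~\cite{Sze75} and
its multidimensional form among its consequences. Furstenberg and
Katznelson~\cite{FurKat91} proved it by ergodic-theoretic methods,
working with an equivalent statement about events. We will recover that
statement at the end of the paper.

\begin{thm}[Infinitary Density Hales-Jewett Theorem]\label{thm:inf}
Let $k\geq 1$ and $\delta>0$. Suppose that to every finite word $w$ over
$[k]$ is attached an event $E_w$ of probability at least $\delta$, all
in one probability space. Then $E_{\ell(1)}\cap\cdots\cap E_{\ell(k)}$
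has positive probability for some combinatorial line $\ell$.
\end{thm}

Austin~\cite{Aus11} reproved Theorem~\ref{thm:inf} using the
Carlson-Simpson Theorem, sated extensions of stationary laws and an
infinitary removal lemma. The first finitary proof of
Theorem~\ref{thm:DHJ} is due to Polymath~\cite{Pol12}. It was simplified
by Dodos, Kanellopoulos and Tyros~\cite{DKT14}, whose proof is the
simplest that we know of and the closest to ours; see
also~\cite{DodTyr18} for a later variant. A recent preprint of
Shelah~\cite{She26} announces primitive recursive bounds by a different
route, which adapts his proof~\cite{She88} of the colouring theorem and
uses Ramsey's Theorem for hypergraphs.

The proofs in~\cite{Pol12} and~\cite{DKT14} follow a plan that goes back
to Ajtai and Szemer\'edi~\cite{AjtSze74}. First one shows that a dense
set without lines correlates with an intersection of `insensitive' sets.
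This requires a supply of lines over $k-1$ letters, which~\cite{Pol12}
obtains from the equal-slices measure and~\cite{DKT14} from the
Graham-Rothschild Theorem~\cite{GraRot71}. Next one almost tiles that
intersection by subspaces, using a greedy algorithm that works through
many blocks of coordinates. One of the tiles gives a density increment,
and the whole process is repeated.

We keep from these papers the induction on $k$, the insensitive sets,
and the set $C(A)$ of Corollary~\ref{cor:upper} together with the
splitting of its complement. What we believe to be new are the following
two arguments.
\begin{itemize}
\item The tiling is replaced by Proposition~\ref{prop:cut}. This says
that if a hereditary family of functions has means that are
asymptotically at most $0$, then so does the family obtained by
multiplying them by indicators of insensitive sets. It is proved by
making a single deletion from a maximizer.
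\item The supply of lines is obtained in Section~\ref{sec:final} by
applying the inductive hypothesis to a choice of letter replacements in
several independent random words. This needs neither a special measure
nor a colouring theorem.
\end{itemize}
Both rest on the observation that all sections of a maximizer are nearly
maximizers (Lemma~\ref{lem:sections}). We work at the critical density,
so there is no increment to iterate, and the induction starts from the
trivial case $k=1$, so Sperner's Theorem is not needed either. The
references below serve only to give credit: no result is quoted without
proof. Unlike~\cite{Pol12} and~\cite{DKT14}, we make no attempt to
extract a bound on $N$.

Theorem~\ref{thm:DHJ} holds for $k=1$ because the only point of $[1]^N$
is itself a line. \emph{From now on we fix $k\geq 2$ and assume
Theorem~\ref{thm:DHJ} for the alphabet $[k-1]$.}

\section{Some background on words and subspaces}\label{sec:words}

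We write $\dens(A)$ for the density of a set $A\subseteq[k]^n$ and
$\sfE f$ for the mean of a function $f$ on $[k]^n$. Concatenation of
words is written $uy$. Given $u\in[k]^M$, the \textbf{sections} of a
function $f$ on $[k]^{M+N}$ and of a set $A\subseteq[k]^{M+N}$ are
\[f_u(y):=f(uy)\quad\hbox{for }y\in[k]^N,\qquad
A_u:=\{y\in[k]^N:\ uy\in A\}.\]

For $m\geq 1$, an \textbf{$m$-dimensional subspace} is a map
$\phi:[k]^m\to[k]^n$ such that each coordinate of $\phi(v)$ is either a
fixed letter or a copy of one of $v_1,\ldots,v_m$, and each $v_j$ is
copied at least once. Thus lines are the $1$-dimensional subspaces, and
the map $y\mapsto uy$ that defines a section is a subspace. Compositions
of subspaces are subspaces. So if $A$ is \textbf{line-free}, meaning
that it contains no line, then so is $\phi^{-1}(A)$.

For $i\in[k]$, the \textbf{letter-replacement map} $r_i$ changes every
occurrence of $k$ in a word to $i$. In particular $r_k$ is the identity.
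If the word $x$ contains the letter $k$, then $i\mapsto r_i(x)$ is a
line.

\begin{dfn}[Insensitive sets]
Let $i\in[k-1]$. A set $D\subseteq[k]^n$ is \textbf{$i$-insensitive} if
$r_i^{-1}(D)=D$.
\end{dfn}

The $i$-insensitive subsets of $[k]^n$ form a Boolean algebra. It
contains $r_i^{-1}(A)$ for every $A$, and the only member of it that
includes $[k-1]^n$ is $[k]^n$ itself. If $D$ is $i$-insensitive then so
is $\phi^{-1}(D)$ for any subspace $\phi$, because
$r_i(\phi(v))=r_i(\phi(r_i(v)))$. In particular the sections of $D$ are
$i$-insensitive.

\section{Some background on random sets}

We will use the inductive hypothesis only through the next lemma. It is
the usual passage from lines to subspaces, due to Furstenberg and
Katznelson, stated for random sets; compare Proposition~3 and the proof
of Lemma~7 in~\cite{DKT14}.

\begin{lem}\label{lem:random}
For any $m\geq 1$ and $\beta\in(0,1]$ there are $M\geq 1$ and
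$\theta\in(0,1]$ with the following property. If $B$ is a random subset
of $[k-1]^M$ whose expected density in $[k-1]^M$ is at least $\beta$,
then some non-random subspace $\phi:[k]^m\to[k]^M$ satisfies
\[\sfP\big(\phi([k-1]^m)\subseteq B\big)\geq\theta.\]
\end{lem}

\textbf{Proof}\quad For $m=1$, take $M$ so large that
Theorem~\ref{thm:DHJ} applies to subsets of $[k-1]^M$ of density at
least $\beta/2$. The set $B$ has such a density with probability at
least $\beta/2$, and it then includes $\ell([k-1])$ for some line
$\ell:[k]\to[k]^M$. There are at most $(k+1)^M$ lines, so
$\theta:=(k+1)^{-M}\beta/2$ works.

For $m>1$ we use induction. Let $(M_1,\theta_1)$ be the constants for
$(1,\beta)$, let $(M_2,\theta)$ be those for $(m-1,\theta_1)$, and put
$M:=M_1+M_2$. If $b\in[k-1]^{M_2}$ is uniform and independent of $B$,
then $\{a\in[k-1]^{M_1}:\ ab\in B\}$ has expected density at least
$\beta$. The case $m=1$ therefore gives a line $\ell$ such that
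\[B':=\{b\in[k-1]^{M_2}:\ \ell(i)b\in B\ \hbox{ for all }i\in[k-1]\}\]
has expected density at least $\theta_1$. The case $m-1$ applied to $B'$
gives a subspace $\phi'$, and we take $\phi(iv):=\ell(i)\phi'(v)$. \qed

\section{Hereditary families}

\begin{dfn}[Hereditary family]
A \textbf{hereditary family} $\F$ consists of a nonempty finite set
$\F_n$ of functions $[k]^n\to[-K,1]$ for each $n\geq 1$, with $K\geq 0$
independent of $n$, such that $f\circ\phi\in\F_m$ whenever $f\in\F_n$
and $\phi:[k]^m\to[k]^n$ is a subspace. We set
\[s_n(\F):=\max_{f\in\F_n}\sfE f,\qquad
s(\F):=\lim_{n\to\infty}s_n(\F).\]
\end{dfn}

The mean of a member of $\F_{n+1}$ is the average of the means of $k$
sections, each of which lies in $\F_n$. Hence $s_n(\F)$ is
non-increasing, and the limit exists.

The basic example is the family $\calL$ of indicator functions of
line-free sets. We write
\[\alpha:=s(\calL)\in[0,1].\]
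Theorem~\ref{thm:DHJ} for $[k]$ is exactly the assertion that
$\alpha=0$.

\begin{lem}[Sections of a maximizer]\label{lem:sections}
Let $\F$ be hereditary, $M\geq 1$ and $\tau>0$. Then there are $N\geq 1$
and $f\in\F_{M+N}$ such that
\[s_N(\F)\leq s(\F)+\tau\qquad\hbox{and}\qquad
\sfE f_u\geq s(\F)-\tau\quad\hbox{for every }u\in[k]^M.\]
\end{lem}

\textbf{Proof}\quad Choose $N$ with $s_N(\F)\leq s(\F)+k^{-M}\tau$, and
choose $f\in\F_{M+N}$ of maximal mean. The $k^M$ numbers
$\sfE f_u-s(\F)$ have non-negative sum and each is at most $k^{-M}\tau$,
so none of them is below $-\tau$. \qed

\textbf{Remark}\quad This is an extremal form of Lemma~4
of~\cite{DKT14}. Working at a limiting maximal density in order to gain
uniformity is an old device, used for instance by
Szemer\'edi~\cite{Sze75}; see the account in~\cite{Tao06}. We will apply
it to other families besides $\calL$. \fin

\section{The effect of insensitive sets}

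Given a hereditary family $\F$ and $i\in[k-1]$, let $\F^{(i)}_n$ be the
set of all products $f1_D$ with $f\in\F_n$ and $D\subseteq[k]^n$
$i$-insensitive. The family $\F^{(i)}$ is again hereditary, since
$(f1_D)\circ\phi=(f\circ\phi)1_{\phi^{-1}(D)}$. The following is the
heart of the proof.

\begin{prop}\label{prop:cut}
If $s(\F)\leq 0$ then $s(\F^{(i)})\leq 0$.
\end{prop}

\textbf{Proof}\quad Subtracting a constant $\eps>0$ from every member of
$\F$ preserves heredity, lowers $s(\F)$ by $\eps$, and lowers
$s(\F^{(i)})$ by at most $\eps$. As $\eps$ is arbitrary, we may
therefore assume that $s(\F)<0$. Fix $m$ such that
$\gamma:=-s_m(\F)>0$.

Suppose that $\eta:=s(\F^{(i)})>0$. Let $M$ and $\theta$ be given by
Lemma~\ref{lem:random} for this $m$ and $\beta=\eta/2$, and put
$\tau:=\min\{\eta/2,\gamma\theta/3\}$. Applying
Lemma~\ref{lem:sections} to $\F^{(i)}$, we obtain $N\geq 1$,
$f\in\F_{M+N}$ and an $i$-insensitive $D\subseteq[k]^{M+N}$ such that
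\begin{equation}\label{eq:max}
s_N(\F^{(i)})\leq\eta+\tau\qquad\hbox{and}\qquad
\sfE(f_u1_{D_u})\geq\eta-\tau\quad\hbox{for every }u\in[k]^M.
\end{equation}
We will contradict this by deleting from one of the sections $D_u$ an
$i$-insensitive set on which $f_u$ is negative on average.

Since $f\leq 1$, every $D_u$ has density at least $\eta/2$. So if
$y\in[k]^N$ is uniform, the random set $\{u\in[k-1]^M:\ uy\in D\}$ has
expected density at least $\eta/2$. Lemma~\ref{lem:random} gives a
subspace $\phi:[k]^m\to[k]^M$ for which the $i$-insensitive set
\[T:=\bigcap_{v\in[k-1]^m}D_{\phi(v)}\ \subseteq\ [k]^N\]
has density at least $\theta$.

For $y\in T$ consider the subspace $v\mapsto\phi(v)y$. It pulls $D$ back
to an $i$-insensitive set that includes $[k-1]^m$, and hence to the
whole of $[k]^m$. Therefore
\[T\subseteq D_{\phi(v)}\qquad\hbox{for every }v\in[k]^m.\]
The same subspace pulls $f$ back to a member of $\F_m$, whose mean is at
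most $-\gamma$. Summing this over $y\in T$ gives
\[\frac{1}{k^m}\sum_{v\in[k]^m}\sfE(f_{\phi(v)}1_T)
\leq-\gamma\,\dens(T)\leq-\gamma\theta.\]
So for some $u=\phi(v)$ we have both $T\subseteq D_u$ and
$\sfE(f_u1_T)\leq-\gamma\theta$. Now $f_u1_{D_u\setminus T}$ belongs to
$\F^{(i)}_N$, and yet
\[\sfE(f_u1_{D_u\setminus T})=\sfE(f_u1_{D_u})-\sfE(f_u1_T)
\geq\eta-\tau+\gamma\theta>\eta+\tau.\]
This contradicts~(\ref{eq:max}). \qed

\textbf{Remark}\quad Finding $\phi$ and $T$ corresponds to the first
round of the greedy tiling algorithm in~\cite{Pol12} and in Lemma~12
of~\cite{DKT14}. Maximality is what makes all the later rounds
unnecessary. It plays a part loosely analogous to that of satedness
in~\cite{Aus11}. \fin

\begin{cor}\label{cor:upper}
For $A\subseteq[k]^n$ let
\[C(A):=\{x\in[k]^n:\ r_i(x)\in A\ \hbox{ for all }i\in[k-1]\}.\]
Given $\eps>0$, if $n$ is sufficiently large then every line-free
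$A\subseteq[k]^n$ satisfies
\[\dens(A)+\alpha\,\dens(C(A))\leq\alpha+\eps.\]
\end{cor}

\textbf{Proof}\quad The functions $1_A-\alpha$ with $A$ line-free form a
hereditary family $\F$ with $s(\F)=0$. Applying
Proposition~\ref{prop:cut} for $i=1,\ldots,k-1$ in turn shows that
$s(\calH)\leq 0$, where $\calH$ is the family of all functions
\[(1_A-\alpha)1_{D_1\cap\cdots\cap D_{k-1}}\]
with $A$ line-free and each $D_i$ $i$-insensitive.

Let $A\subseteq[k]^n$ be line-free. Then $C:=C(A)$ is the intersection
of the $i$-insensitive sets $C_i:=r_i^{-1}(A)$, $i\in[k-1]$. Its
complement is the disjoint union of the sets
$(C_1\cap\cdots\cap C_{j-1})\setminus C_j$ for $j\in[k-1]$, and each of
these has the form $D_1\cap\cdots\cap D_{k-1}$. Hence
\[\dens(A)-\dens(A\cap C)-\alpha+\alpha\,\dens(C)
=\sfE\big((1_A-\alpha)(1-1_C)\big)\leq(k-1)s_n(\calH).\]
No $x\in A\cap C$ contains the letter $k$, for otherwise
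$i\mapsto r_i(x)$ would be a line in $A$. So
$\dens(A\cap C)\leq(1-1/k)^n$, and it remains to take $n$ so large that
$(k-1)s_n(\calH)+(1-1/k)^n\leq\eps$. \qed

\section{The Density Hales-Jewett Theorem}\label{sec:final}

We finish by showing that if $\alpha$ were positive, then there would be
line-free sets of arbitrarily large dimension that violate
Corollary~\ref{cor:upper}.

\textbf{Proof of Theorem~\ref{thm:DHJ}}\quad Suppose that $\alpha>0$.
Let $M$ and $\theta$ be given by Lemma~\ref{lem:random} for $m=1$ and
$\beta=\alpha/2$. Choose $n$ so that Corollary~\ref{cor:upper} holds
with $\eps=\alpha\theta/4$ in every dimension at least $n$. By
Lemma~\ref{lem:sections} applied to $\calL$, there are $N\geq 1$ and a
line-free set $A\subseteq[k]^{Mn+N}$ such that
\[\dens(A_u)\geq\alpha-\alpha\theta/2\qquad
\hbox{for every }u\in[k]^{Mn}.\]

Let $z_1,\ldots,z_M\in[k]^n$ and $y\in[k]^N$ be independent uniform
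words. For $a\in[k]^M$ define the random word
\[X(a):=r_{a_1}(z_1)\,r_{a_2}(z_2)\cdots r_{a_M}(z_M)\,y.\]
Conditioning on $z_1,\ldots,z_M$ shows that
\[\sfP(X(a)\in A)\geq\alpha-\alpha\theta/2\geq\alpha/2\qquad
\hbox{for every }a\in[k]^M.\]
So Lemma~\ref{lem:random} applies to the random set
$\{a\in[k-1]^M:\ X(a)\in A\}$. It gives a line $\ell:[k]\to[k]^M$ such
that, with probability at least $\theta$, we have $X(\ell(i))\in A$ for
all $i\in[k-1]$. Therefore
\begin{equation}\label{eq:lower}
\sfP\big(X(\ell(k))\in A\big)
+\alpha\,\sfP\big(X(\ell(i))\in A\ \hbox{ for all }i\in[k-1]\big)
\geq\alpha+\alpha\theta/2.
\end{equation}

Let $I\subseteq[M]$ be the wildcard set of $\ell$. By averaging, we can
fix values of $y$ and of the $z_j$ with $j\notin I$ so
that~(\ref{eq:lower}) still holds conditionally on them. The remaining
randomness is the uniform word $z:=(z_j)_{j\in I}\in[k]^{n|I|}$. Let
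$\psi$ be the subspace that inserts the blocks of $z$ into the blocks
indexed by $I$, and agrees with $X(\ell(k))$ in all the other
coordinates, which are now fixed. Then
\[X(\ell(i))=\psi(r_i(z))\qquad\hbox{for every }i\in[k].\]
So for the line-free set $A':=\psi^{-1}(A)$, the conditional form
of~(\ref{eq:lower}) reads
\[\dens(A')+\alpha\,\dens(C(A'))\geq\alpha+\alpha\theta/2.\]
Since $A'$ lies in dimension $n|I|\geq n$, this contradicts the choice
of $n$. Hence $\alpha=0$, and the induction on $k$ is complete. \qed

\textbf{Proof of Theorem~\ref{thm:inf}}\quad Now that
Theorem~\ref{thm:DHJ} is known for $[k]$, Lemma~\ref{lem:random} holds
with $k+1$ in place of $k$. Apply it with $m=1$ and $\beta=\delta$ to
the random set $\{w\in[k]^M:\ E_w\hbox{ occurs}\}$. \qed

\parskip 0pt

\end{document}
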